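\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lam}{\lambda}
\newcommand{\kap}{\kappa}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
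\newcommand{\inner}[2]{\langle#1,#2\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Zak phases and the inverse problem for Hill operators]
{The spectrum and the Zak phases determine a Hill operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem of recovering a one-dimensional periodic
Schr\"odinger operator from its spectrum and the Berry--Zak phases of
its bands. For real, locally square integrable potentials we show that
these data determine the potential, and that the phases can be
prescribed arbitrarily. More precisely, the gap lengths and the Zak
phases are the polar coordinates of a homeomorphism between the
potentials of mean zero and $\ell^2$. As an application we prove the
converse of Zak's quantization rule: if all Zak phases are $0$ or
$\pi$, then the potential is even.
\end{abstract}

\maketitle

\section{Introduction}

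The spectrum of the Hill operator
\begin{equation}
\label{eq:H}
H=-\frac{d^2}{dx^2}+q(x),\qquad x\in\R,
\end{equation}
with a real potential satisfying
\begin{equation}
\label{eq:q}
q(x+1)=q(x),\qquad q\in L^2(0,1),
\end{equation}
consists of bands separated by gaps, and it does not determine $q$. The
potentials with a given spectrum form a torus, in general of infinite
dimension, with one circle for each open gap \cite{mo,mt,gt}. Classical
inverse theory obtains the missing information by cutting the line at a
point and recording the eigenvalues that a boundary condition creates
in the gaps. The global coordinates of Marchenko and Ostrovskii
\cite{mo} and of Korotyaev \cite{kor}, as well as the angle variables of
the KdV equation \cite{kp}, are all built from such boundary data.

The operator on the whole line has angle invariants of its own. These
are the Berry phases acquired by its Bloch waves across the Brillouin
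zone, introduced by Zak \cite{zak}. They give the centers of the Wannier
functions and the electric polarization of the crystal \cite{ksv}, and
differences of them have been measured directly \cite{atala}. There is
one phase $\theta_n$ for each open gap, namely the total phase of the
$n$ bands below it. So there are exactly as many phases as the
isospectral torus has dimensions, and two questions arise. Do the
spectrum and the Zak phases determine the potential? Which phases can
occur together with a given spectrum?

For even potentials the answer is classical. The phases are then $0$ or
$\pi$, and they record the parities of the eigenfunctions at the band
edges \cite{kohn,zak}. Without symmetry, the results known to us go in
the direct sense. The surface charge theorem \cite{vks} relates the
polarization to the charge bound at an edge, and recently Ammari and
Thalhammer \cite{at} expressed the Zak phase of a periodic Jacobi matrix
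through its Weyl function and derived the quantization in the symmetric
case from that formula. The closest inverse result concerns finite
matrices. By the convexity theorem of Bloch, Flaschka and Ratiu
\cite{bfr}, the Jacobi matrices with given eigenvalues are parametrized
by the mean values, in their eigenvectors, of a diagonal matrix with
monotone entries. For Hill operators we know of no earlier answer to
the uniqueness question, even for two open gaps.

Here we answer both questions for all potentials \eqref{eq:q}. If
$\gamma_n$ is the length of the $n$-th gap, we prove that
\begin{equation}
\label{eq:Zintro}
q\mapsto\big(\gamma_n\E^{\I\theta_n}\big)_{n\ge1}
\end{equation}
is a homeomorphism from the potentials of mean zero onto
$\ell^2(\N;\C)$. Thus (a) the spectrum and the Zak phases determine $q$,
(b) the phases are subject to no constraint, and (c) $q$ depends
continuously on the data. These assertions are
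Theorem~\ref{thm:main} and Corollary~\ref{cor:iso}, and a stability
estimate is given in Theorem~\ref{thm:stability}. It follows that
quantization of all Zak phases is not only necessary but also sufficient
for inversion symmetry (Corollary~\ref{cor:even}).

The proof has two parts. First, by differentiating the Lagrange identity
with respect to the quasimomentum, we write $\theta_n$ in terms of the
edge states. This formula yields the degree of the phase map and its
asymptotics at high energies. Second, the spectral projections of $H$
generate isospectral vector fields along which the Jacobian of the
phases is a Gram matrix. This is a periodic counterpart of the
positivity behind \cite{bfr}. We bound the Gram matrix from below
uniformly in the number of open gaps, and this allows us to pass from
finitely many gaps to the general case.

Section~\ref{sec:hill} collects what we need about Hill operators, and
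Section~\ref{sec:zak} contains the definition and elementary properties
of the Zak phases. The new results are stated and proved in
Section~\ref{sec:main}.

\section{Floquet and Weyl theory for Hill operators}
\label{sec:hill}

The facts in this section are known; for background see
\cite{eastham,kp,pt} and \cite[Section~XIII.16]{rs}. Let $\T=\R/\Z$ and
let $L^2_0$ be the space of real functions in $L^2(\T)$ with mean zero.
Adding a constant to $q$ changes neither the gap lengths nor the Zak
phases, so we take $q\in L^2_0$ unless we say otherwise. The inner
product $\inner{\cdot}{\cdot}$ of $L^2(0,1)$ is linear in its second
argument.

The spectrum of $H$ is the union of the bands $S_n=[b_{n-1},a_n]$,
$n\in\N=\{1,2,\dots\}$, where
\[
b_0<a_1\le b_1<a_2\le b_2<\cdots .
\]
We put $\gamma_n=b_n-a_n$ and $J=J(q)=\{n:\gamma_n>0\}$. Two potentials
satisfying \eqref{eq:q} have the same spectrum if and only if they have
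the same mean and the same sequence $\gamma=(\gamma_n)$
\cite{mo,gt}. If $J$ is finite, then $q$ is smooth \cite{mo}.

Let $c(z,x)$, $s(z,x)$ solve $-y''+qy=zy$ with $c=s'=1$ and $c'=s=0$ at
$x=0$, and let $\Delta(z)=c(z,1)+s'(z,1)$. The zeros of $\Delta^2-4$,
counted with multiplicity, are $b_0$ and the $a_n$, $b_n$. We write
$s_x(z)$ for the function $s(z,1)$ of the translated potential
$q(\cdot+x)$. Its zeros are simple, and there is one zero $\mu_n(x)$ in
each interval $[a_n,b_n]$. We abbreviate $\mu_n=\mu_n(0)$.

The Weyl solutions $\psi_\pm=c\pm m_\pm s$ are square integrable near
$\pm\infty$. The functions $m_\pm(z)$ are Herglotz functions with no
linear term in their integral representations. The diagonal $G(z,x)$ of
the resolvent kernel satisfies
\begin{equation}
\label{eq:G}
G(z,0)=\frac{-1}{m_+(z)+m_-(z)},\qquad
G(z,x)=\frac{s_x(z)}{\sqrt{\Delta(z)^2-4}},
\end{equation}
with a branch of the root that does not depend on $x$.

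For $\lam$ in the interior of $S_n$, the solution $\psi_+(\lam+\I0,x)$
has the Floquet multiplier $\E^{\I\kap}$ with
$\kap\in((n-1)\pi,n\pi)$, and $\psi_-(\lam+\I0,x)$ is its complex
conjugate. The quasimomentum $\kap$ increases with $\lam$. We denote the
inverse function by $\lam(\kap)$, extend it to be even, and set
\[
\psi_{\pm\kap}=\psi_\pm(\lam(\kap)+\I0,\cdot)\quad(\kap>0),\qquad
m(\kap)=\psi_\kap'(0),\qquad
\phi_\kap=\frac{\psi_\kap}{\norm{\psi_\kap}_{L^2(0,1)}} .
\]
The map $u\mapsto(2\pi)^{-1/2}\int_\R\overline{\phi_\kap}\,u\,dx$ is
unitary from $L^2(\R)$ onto $L^2(\R,d\kap)$ and turns $H$ into
multiplication by $\lam(\kap)$. In particular,
\begin{equation}
\label{eq:Gspec}
G(z,x)=\frac1{2\pi}\int_\R\frac{\abs{\phi_\kap(x)}^2}{\lam(\kap)-z}\,d\kap
=\int_\R\frac{\rho(\lam,x)}{\lam-z}\,d\lam ,
\end{equation}
where $\rho(\lam,x)=\pi^{-1}\abs{G(\lam+\I0,x)}$ on the spectrum and
$\rho=0$ elsewhere.

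If $a_n<\mu_n<b_n$, then $s(\mu_n,\cdot)$ decays exponentially at one
end of the line. We set $\sigma_n=\pm1$ if this end is $\pm\infty$, that
is, if $\mu_n$ is a pole of $m_\pm$. For $n\in J$ the Dirichlet angle
$\alpha_n\in(-\pi,\pi]$ is defined by
\begin{equation}
\label{eq:alpha}
\mu_n=\frac{a_n+b_n}2-\frac{\gamma_n}2\cos\alpha_n,\qquad
\sgn\alpha_n=\sigma_n\quad\text{if }a_n<\mu_n<b_n .
\end{equation}

\begin{theorem}[\cite{kor}; see also {\cite[Theorem~1]{bk}}]
\label{thm:kor}
Let $\Phi_n(q)=\frac12\gamma_n\E^{\I\alpha_n}$ for $n\in J(q)$ and
$\Phi_n(q)=0$ otherwise. Then $\Phi=(\Phi_n)$ is a real analytic
bijection from $L^2_0$ onto $\ell^2(\N;\C)$ with a real analytic inverse.
\end{theorem}

For a nonnegative sequence $\Gamma\in\ell^2$ we define
\[
\cK_\Gamma=\{q\in L_0^2:\gamma_n(q)\le\Gamma_n\text{ for all }n\}.
\]
This set is translation invariant, and it is compact by
Theorem~\ref{thm:kor}. Whenever $q\in\cK_\Gamma$, the constants $C$ and
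those implied in $O(\cdot)$ depend only on $\Gamma$. We also fix a real
number $\zeta$ with $\zeta\le b_0(q)-1$ for all $q\in\cK_\Gamma$ and
write
\begin{equation}
\label{eq:g}
g_q(x)=G(\zeta,x).
\end{equation}
This function is positive and jointly continuous in $(q,x)$, so that
$g_q\ge1/C$. It determines the potential, because
\begin{equation}
\label{eq:qfromg}
q=\zeta+\frac{1+2g_qg_q''-(g_q')^2}{4g_q^2}.
\end{equation}

\begin{lemma}[\cite{kp,pt}]
\label{lem:standard}
For $q\in\cK_\Gamma$ and $z=\omega^2$ with $\abs{\omega}\ge1$,
\begin{align*}
a_n,\ b_n&=n^2\pi^2+O(1),\\
\Delta(z)&=2\cos\omega+O\big(\E^{\abs{\im\omega}}\abs\omega^{-1}\big),\\
s_x(z)&=\frac{\sin\omega}{\omega}
+\frac1{2\omega^2}\int_0^1\cos\big(\omega(1-2y)\big)q(x+y)\,dy
+O\big(\E^{\abs{\im\omega}}\abs\omega^{-3}\big).
\end{align*}
For real $\omega$ and $0\le x\le1$ one has
$c(z,x)=\cos\omega x+O(1/\abs\omega)$ and
$\omega s(z,x)=\sin\omega x+O(1/\abs\omega)$.
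\end{lemma}

Using these estimates at high energies and compactness at bounded
energies, we find that $\abs{\phi_\kap(x)}\le C$ and that
\begin{equation}
\label{eq:bands}
\abs{S_n}\ge\frac nC,\qquad \int_{S_n}\rho(\lam,x)\,d\lam\le C,
\qquad n\in\N .
\end{equation}

\section{Bloch frames and Zak phases}
\label{sec:zak}

For $k\in\R$ let $H(k)=(-\I\partial_x+k)^2+q$ act in $L^2(\T)$. Given
$n\in J$, let $P_n$ and $P_n(k)$ be the spectral projections of $H$ and
$H(k)$ for the interval $(-\infty,a_n]$. The projection $P_n(k)$ has
rank $n$ and depends smoothly on $(k,q)$. A \emph{Bloch frame} is an
orthonormal basis $u_1(k),\dots,u_n(k)$ of $\ran P_n(k)$ which is smooth
in $k$ and satisfies $u_j(k+2\pi)=\E^{-2\pi\I x}u_j(k)$. Such frames
exist, since complex vector bundles over a circle are trivial. The
\emph{Zak phase} of the bands below the $n$-th gap is
\begin{equation}
\label{eq:zak}
\theta_n=\I\int_0^{2\pi}\sum_{j=1}^n\inner{u_j}{\partial_ku_j}\,dk
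\ \in\R/2\pi\Z .
\end{equation}
We use $\equiv$ for equality modulo $2\pi$, and $\abs{\theta}_\circ$ for
the distance from $\theta$ to $2\pi\Z$.

\begin{remark}
\label{rem:zak}
\begin{enumerate}[(a)]
\item The integrand in \eqref{eq:zak} is
$\inner{\Omega}{\partial_k\Omega}$ with
$\Omega=u_1\wedge\dots\wedge u_n$. Hence $\theta_n$ is the holonomy of
the determinant line bundle and does not depend on the frame. One may
also use a piecewise smooth basis whose wedge product is continuous up
to sign, the condition at the ends of the period included. Then $\pi$
has to be added for each change of sign.
\item If $n'<n$ are consecutive elements of $J\cup\{0\}$ and
$\theta_0=0$, then $\theta_n-\theta_{n'}$ is the Zak phase of the
connected component $[b_{n'},a_n]$ of the spectrum. So the $\theta_n$
carry the same information as the Zak phases of the bounded components.
When all gaps are open, these components are the individual bands.
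\item The phase $\theta_n$ is a smooth function on the open set
$\{q\in L^2_0:\gamma_n>0\}$. Indeed, frames for nearby potentials are
obtained by projecting a given frame and orthonormalizing.
\item The frames $\E^{-\I ky}u_j(k,x-y)$ and $u_j(-k,-x)$ show that
\begin{equation}
\label{eq:sym}
\theta_n\big(q(\cdot-y)\big)\equiv\theta_n(q)+2\pi ny,\qquad
\theta_n\big(q(-\,\cdot)\big)\equiv-\theta_n(q).
\end{equation}
\end{enumerate}
\end{remark}

Call a kernel $a(x,y)$ \emph{admissible} if $a(x+1,y+1)=a(x,y)$ and
$(1+\abs{x-y})^Na(x,y)$ is bounded for every $N$. The corresponding
operator $A$ has the fibers $A(k)=\E^{-\I kx}A\E^{\I kx}$ in $L^2(\T)$,
with kernels $\sum_{l\in\Z}\E^{-\I k(x-y-l)}a(x,y+l)$. Consequently
$\I\partial_kA(k)$ is the fiber of the kernel $(x-y)a(x,y)$, and
Parseval's identity gives
\begin{equation}
\label{eq:parseval}
\int_0^{2\pi}\tr\big(A_1(k)^*A_2(k)\big)dk
=2\pi\int_0^1\!\!\int_\R\overline{a_1(x,y)}\,a_2(x,y)\,dy\,dx .
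\end{equation}
The kernel of $P_n$ is real and symmetric, and it is given by
\begin{equation}
\label{eq:pn}
\begin{split}
p_n(x,y)&=\frac1{2\pi}\int_{-n\pi}^{n\pi}\phi_\kap(x)\overline{\phi_\kap(y)}\,d\kap\\
&=\frac1{2\pi}\int_0^{2\pi}\E^{\I k(x-y)}\sum_{j=1}^n
u_j(k,x)\overline{u_j(k,y)}\,dk .
\end{split}
\end{equation}
The last integrand is smooth and periodic in $k$. Therefore, if $q$ is
smooth, $p_n$ and all its derivatives are admissible.

The next lemma is a version of the formula for adiabatic charge
transport \cite{thouless,ksv}. We write $\partial_X$ for the derivative
with respect to $q$ in the direction $X\in L^2_0$.

\begin{lemma}
\label{lem:transport}
Let $q$ be smooth, let $n\in J$, and let $B$ have a real, antisymmetric,
admissible kernel $b$. If $\partial_XP_n(k)=[B(k),P_n(k)]$ for all $k$,
then
\[
\partial_X\theta_n=2\pi\int_0^1\!\!\int_\R(x-y)\,b(x,y)\,p_n(x,y)\,dy\,dx .
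\]
\end{lemma}

\begin{proof}
Take frames depending smoothly on the potential. Differentiating
$P_nu_j=u_j$ shows that $\partial_Xu_j-B(k)u_j\in\ran P_n(k)$. Hence
$\partial_Xu_j=B(k)u_j+\sum_iD_{ij}(k)u_i$ with a smooth $2\pi$-periodic
matrix $D$. Since $B(k)$ is skew-adjoint and the frames are orthonormal,
$D$ is skew-Hermitian. It follows that
\[
\partial_X\sum_j\inner{u_j}{\partial_ku_j}
=\tr\big(P_n(k)\partial_kB(k)\big)+\partial_k\tr D(k).
\]
The last term integrates to zero, and \eqref{eq:parseval} finishes the
proof.
\end{proof}

\section{Main results}
\label{sec:main}

Our first goal is to compare the Zak phases with the Dirichlet angles.
For the computation it is convenient to keep the Dirichlet eigenvalues
away from the ends of the open gaps.

\begin{hypothesis}
\label{hyp:generic}
We have $a_j<\mu_j<b_j$ for every $j\in J$.
\end{hypothesis}

By Theorem~\ref{thm:kor}, every $q\in L^2_0$ is a limit of potentials
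which have the same gap lengths and satisfy
Hypothesis~\ref{hyp:generic}. Under this hypothesis the measures of the
Herglotz functions $m_+$ and $m_-$ have the same absolutely continuous
part. Their singular parts consist of one point mass $\nu_j>0$ at each
$\mu_j$, $j\in J$, which belongs to $m_\pm$ if $\sigma_j=\pm1$.
Together with \eqref{eq:G} and \eqref{eq:Gspec} this gives
\begin{equation}
\label{eq:nu}
\begin{gathered}
\frac{d}{dz}(m_+-m_-)(z)=\sum_{j\in J}\frac{\sigma_j\nu_j}{(\mu_j-z)^2},\\
\frac1{\nu_j}=\partial_zG(\mu_j,0)
=\int_\R\frac{\rho(\lam,0)}{(\lam-\mu_j)^2}\,d\lam .
\end{gathered}
\end{equation}
For $n,j\in J$ we introduce
\[
w^-_{nj}=\nu_j\int_{-\infty}^{a_n}\frac{\rho(\lam,0)}{(\lam-\mu_j)^2}\,d\lam,
\qquad
w^+_{nj}=\nu_j\int_{b_n}^{\infty}\frac{\rho(\lam,0)}{(\lam-\mu_j)^2}\,d\lam .
\]
These are the weights of the $j$-th edge state below and above the
$n$-th gap, and $w^-_{nj}+w^+_{nj}=1$ by \eqref{eq:nu}. We also need the
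dipole moment of a cell,
\[
d_n=2\pi\int_0^1\big(x-\tfrac12\big)p_n(x,x)\,dx,\qquad
p_n(x,x)=\int_{-\infty}^{a_n}\rho(\lam,x)\,d\lam .
\]

The following identity is an exact relation between polarization and
edge states, in the spirit of \cite{vks}. The first step of its proof,
formula \eqref{eq:connection}, is a continuous analogue of the formula
in \cite{at}. We obtain it by differentiating the Lagrange identity for
two different spectral parameters, as is done for singular Weyl
solutions in \cite[Lemma~4.3]{stt}.

\begin{lemma}
\label{lem:formula}
Assume Hypothesis~\ref{hyp:generic} and let $n\in J$. Then
$\theta_n\equiv n\pi-\alpha_n+r_n$, where
\begin{equation}
\label{eq:r}
r_n=d_n+\big(\alpha_n-\pi\sigma_nw^+_{nn}\big)
+\pi\sum_{j\in J,\,j>n}\sigma_jw^-_{nj}
-\pi\sum_{j\in J,\,j<n}\sigma_jw^+_{nj}.
\end{equation}
\end{lemma}

\begin{proof}
A dot will denote $\partial_\kap$. Let $\kap_0\notin\pi\Z$, let $\kap$
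be close to $\kap_0$, and put $\delta=\kap-\kap_0$. The Lagrange
identity on $(0,1)$ reads
\[
\big(\lam(\kap)-\lam(\kap_0)\big)\inner{\psi_{\kap_0}}{\psi_\kap}
=(\E^{\I\delta}-1)\big(\overline{m(\kap_0)}-m(\kap)\big),
\]
that is,
\[
\inner{\psi_{\kap_0}}{\psi_\kap}
=\frac{2\sin(\delta/2)}{\lam(\kap)-\lam(\kap_0)}\,\E^{\I\delta/2}
\Big(2\im m(\kap_0)-\I\big(m(\kap)-m(\kap_0)\big)\Big).
\]
Letting $\kap\to\kap_0$ we get
\begin{equation}
\label{eq:current}
\dot\lam\,\norm{\psi_\kap}^2=2\im m .
\end{equation}
Differentiating the argument of both sides at $\kap=\kap_0$ we get
$\im\inner{\phi_\kap}{\dot\phi_\kap}=\frac12-\re\dot m/(2\im m)$. Hence
$u=\E^{-\I kx}\phi_\kap$, with $\kap=k+2\pi l$, satisfies
\begin{equation}
\label{eq:connection}
\I\inner{u}{\partial_ku}
=\int_0^1\big(x-\tfrac12\big)\abs{\phi_\kap(x)}^2dx
+\frac{\re\dot m(\kap)}{2\im m(\kap)} .
\end{equation}

For $-n\pi<k<-n\pi+2\pi$, $k\notin\pi\Z$, the functions
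$\E^{-\I kx}\phi_{k+2\pi l}$, $0\le l<n$, form an orthonormal basis of
$\ran P_n(k)$. We have to find its jumps. Recall that
\[
\Delta(\lam(\kap))=2\cos\kap,\qquad
m(\kap)=\frac{\E^{\I\kap}-c(\lam(\kap),1)}{s(\lam(\kap),1)} .
\]
At $b_0$ and at the ends of the open gaps, $\Delta'\ne0$ and, by
Hypothesis~\ref{hyp:generic}, the denominator does not vanish. At a
closed gap $\lam(\kap)$ is analytic with $\dot\lam\ne0$, and the simple
zero of the denominator is cancelled by the numerator. So $\phi_\kap$ is
piecewise smooth, and it jumps only at $\kap=\pm j\pi$ with $j\in J$.
Its limits there are real, and
\[
\phi_{j\pi-0}=\phi_{-j\pi+0},\qquad \phi_{j\pi+0}=\phi_{-j\pi-0}.
\]
Thus each $j\in J$ with $j<n$ interchanges two basis vectors when
$k\equiv j\pi$. In addition, since $\phi_{n\pi-0}=\phi_{-n\pi+0}$, the
bases at the two ends of the period differ by a cyclic permutation of
$n$ vectors. With $n_*=\#\{j\in J:j<n\}$, Remark~\ref{rem:zak}(a) and
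\eqref{eq:connection} yield
\[
\theta_n\equiv\pi(n-1+n_*)+d_n+\int_0^{n\pi}\frac{\re\dot m}{\im m}\,d\kap ,
\]
where we used that \eqref{eq:connection} is even in $\kap$.

On the spectrum, for $\kap>0$, we have $m_+-m_-=2\re m$ and
$\rho(\lam,0)=(2\pi\im m)^{-1}$. By \eqref{eq:nu} the last integral
therefore equals
\[
\pi\int_{-\infty}^{a_n}\frac{d}{d\lam}(m_+-m_-)(\lam)\,\rho(\lam,0)\,d\lam
=\pi\sum_{j\in J}\sigma_jw^-_{nj}.
\]
In the $n_*+1$ terms with $j\le n$ we substitute
$\pi\sigma_jw^-_{nj}\equiv\pi-\pi\sigma_jw^+_{nj}$. This gives the
assertion.
\end{proof}

The error in the next lemma is square summable, and the bound does not
deteriorate when gaps become small. Both features are needed below.

\begin{lemma}
\label{lem:asymptotics}
For all $q\in\cK_\Gamma$ and $n\in J(q)$,
\[
\abs{\theta_n+\alpha_n-n\pi}_\circ\le C\,\frac{\log(n+1)}n .
\]
\end{lemma}

\begin{proof}
By continuity we may assume Hypothesis~\ref{hyp:generic}. We may also
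assume $n\ge n_0$, where $n_0$ is large and depends only on $\Gamma$. We
estimate the terms in \eqref{eq:r}.

\emph{Step 1: the Green function near the gap.}
The disk $\mathcal D_n=\{\abs{z-n^2\pi^2}\le n\}$ contains $a_n$, $b_n$
and $\mu_n(x)$, at a bounded distance from its center, and no other
zeros of $\Delta^2-4$ or $s_x$. So the function
\[
\frac{-4z\,s_x(z)^2}{\Delta(z)^2-4}\cdot\frac{(z-a_n)(z-b_n)}{(z-\mu_n(x))^2}
\]
is holomorphic there. On $\partial\mathcal D_n$ we have
$\abs{\sin\omega}\ge1/C$, and the function equals $1+O(1/n)$ by
Lemma~\ref{lem:standard}. The maximum principle extends this to all of
$\mathcal D_n$. From \eqref{eq:G}, \eqref{eq:alpha} and \eqref{eq:nu} we
obtain, for $\lam\in\mathcal D_n$ in the interior of the spectrum,
\begin{align}
\label{eq:rholocal}
\rho(\lam,x)&=\frac{1+O(1/n)}{2\pi^2n}\,
\frac{\abs{\lam-\mu_n(x)}}{\sqrt{(\lam-a_n)(\lam-b_n)}},\\
\label{eq:nulocal}
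\nu_n&=\pi n\gamma_n\abs{\sin\alpha_n}\,\big(1+O(1/n)\big).
\end{align}
In particular $\nu_j\le Cj$ for $j\ge n_0$. The same bound holds for
$j<n_0$, because
$\nu_j/(1+\mu_j^2)\le\im(m_++m_-)(\I)\le\abs{G(\I,0)}^{-1}\le C$.

\emph{Step 2: the terms with $j\ne n$.}
We use \eqref{eq:bands}. If $i\le n<j$, the bands $S_{i+1},\dots,S_j$
lie between $S_i$ and $\mu_j$. So the distance from $S_i$ to $\mu_j$ is
at least $j(j-i)/C$, and
\[
w^-_{nj}\le Cj\sum_{i\le n}\frac1{j^2(j-i)^2}\le\frac{C}{j(j-n)} .
\]
If $j<n<i$, this distance is at least $n(i-1-j)/C$, and
\[
w^+_{nj}\le Cj\sum_{i>n}\frac1{n^2(i-1-j)^2}\le\frac{C}{n(n-j)} .
\]
Hence both sums in \eqref{eq:r} are $O(n^{-1}\log n)$.

\emph{Step 3: the term with $j=n$.}
For $i>n$ the distance from $S_i\setminus\mathcal D_n$ to $\mu_n$ is at
least $n(i-n)/C$. These sets therefore contribute $O(1/n)$ to
$w^+_{nn}$. By \eqref{eq:rholocal} and \eqref{eq:nulocal}, the remaining
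part of $w^+_{nn}$ is $1+O(1/n)$ times
\[
\frac{\gamma_n\abs{\sin\alpha_n}}{2\pi}\int_{b_n}^{n^2\pi^2+n}
\frac{d\lam}{(\lam-\mu_n)\sqrt{(\lam-a_n)(\lam-b_n)}} .
\]
Extending this integral to infinity changes it by $O(1/n)$. The
substitution $2\lam=a_n+b_n+\gamma_n\cosh v$ then turns the expression
into
\[
\frac{\abs{\sin\alpha_n}}\pi\int_0^\infty\frac{dv}{\cosh v+\cos\alpha_n}
=\frac{\abs{\alpha_n}}\pi .
\]
Thus $\alpha_n-\pi\sigma_nw^+_{nn}=O(1/n)$.

\emph{Step 4: the dipole moment.}
Terms of $p_n(x,x)$ which do not depend on $x$ make no contribution to
$d_n$. We split the integral defining $p_n(x,x)$ at $R=n^2\pi^2-n$. For
$R\le\lam<a_n$ we have $\abs{\lam-\mu_n(x)}=a_n-\lam+O(\gamma_n)$.
Moreover,
\[
\int_R^{a_n}\sqrt{\frac{a_n-\lam}{b_n-\lam}}\,d\lam\le 2n,\qquad
\int_R^{a_n}\frac{\gamma_n\,d\lam}{\sqrt{(a_n-\lam)(b_n-\lam)}}
\le C\gamma_n\log\Big(2+\frac n{\gamma_n}\Big),
\]
and the last quantity is $O(\log n)$. By \eqref{eq:rholocal},
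$\int_R^{a_n}\rho(\lam,x)\,d\lam$ is independent of $x$ up to an error
$O(n^{-1}\log n)$.

For the other part, \eqref{eq:Gspec} gives
\[
\int_{-\infty}^R\rho(\lam,x)\,d\lam=-\frac1{2\pi\I}\oint_{\abs z=R}G(z,x)\,dz .
\]
On this circle the distance from $\omega$ to $\pi\Z$ is at least $1/C$,
so $\abs{\Delta^2-4}\ge\E^{2\abs{\im\omega}}/C$. We insert the expansion
of $s_x$ from Lemma~\ref{lem:standard} into \eqref{eq:G}. Its leading
term does not depend on $x$. In its second term we integrate over $x$
first and use
\[
\int_0^1\abs{\cos(\omega(1-2y))}\,dy\le
\frac{C\,\E^{\abs{\im\omega}}}{1+\abs{\im\omega}} .
\]
The result is
\[
\abs{\int_0^1\big(x-\tfrac12\big)G(z,x)\,dx}\le\frac{C}{R\,(1+\abs{\im\omega})},
\qquad\abs z=R .
\]
The integral of the right-hand side over the circle is at most
\[
C\int_0^{\pi/2}\frac{dv}{1+n\sin v}=O(n^{-1}\log n).
\]
Hence $d_n=O(n^{-1}\log n)$.
\end{proof}

We now turn to the derivative of the phases along an isospectral set. At
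first we allow only finitely many open gaps.

\begin{hypothesis}
\label{hyp:finite}
The set $\cT\subset\cK_\Gamma$ consists of all potentials in $L^2_0$
with a prescribed sequence of gap lengths, and the corresponding set $J$
is finite.
\end{hypothesis}

By Theorem~\ref{thm:kor}, $\cT$ is a submanifold of $L^2_0$ and
$(\alpha_n)_{n\in J}$ is a diffeomorphism from $\cT$ onto
$(\R/2\pi\Z)^J$. For $q\in\cT$ and $t\in\R^J$ we define
\begin{equation}
\label{eq:X}
F=\sum_{n\in J}t_nP_n,\qquad f=\sum_{n\in J}t_np_n,\qquad
X_t(x)=2\frac{d}{dx}f(x,x),
\end{equation}
and we denote the Euclidean norm of $t$ by $\abs t$. We stress that the
constants below depend on $\Gamma$ but not on $\cT$.

\begin{lemma}
\label{lem:gram}
Assume Hypothesis~\ref{hyp:finite}. Then $X_t$ is tangent to $\cT$ at
$q$, and all band edges are stationary in the direction $X_t$. Moreover,
$\partial_{X_t}\theta_n=\sum_{j\in J}M_{nj}t_j$, where
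\begin{equation}
\label{eq:M}
M_{nj}=\pi\int_0^1\!\!\int_\R\abs{x-y}\,p_n(x,y)\,p_j(x,y)\,dy\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the operator with the kernel
$b(x,y)=\frac12\sgn(x-y)f(x,y)$. It is real, antisymmetric and
admissible. If $u$ is smooth and bounded together with its derivatives,
then so is $Bu$, and
\begin{align*}
(Bu)''(x)&=\big(f(x,x)u(x)\big)'+f_x(x,x)u(x)
+\tfrac12\int_\R\sgn(x-y)f_{xx}(x,y)u(y)\,dy,\\
(Bu'')(x)&=f(x,x)u'(x)-f_y(x,x)u(x)
+\tfrac12\int_\R\sgn(x-y)f_{yy}(x,y)u(y)\,dy .
\end{align*}
By \eqref{eq:pn} we have $f_{xx}-f_{yy}=(q(x)-q(y))f$. Subtracting, we
obtain the Lax equation
\begin{equation}
\label{eq:lax}
[B,H]u=X_tu .
\end{equation}
In particular, $[B(k),H(k)]=X_t$ on smooth periodic functions.

It follows that the compression of $X_t$ to any eigenspace of $H(k)$
vanishes. By first order perturbation theory, every eigenvalue of
$H(k)$, simple or double, changes by $o(\eps)$ when $q$ is replaced by
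$q+\eps X_t$. For $k=0,\pi$ this is the claim about the band edges. It
implies $\abs{\Phi_j(q+\eps X_t)}=\abs{\Phi_j(q)}+o(\eps)$ for all $j$.
So $\partial_{X_t}\Phi_j$ is orthogonal to $\Phi_j$ if $j\in J$ and
vanishes otherwise, which means that $X_t$ is tangent to $\cT$.

Finally, \eqref{eq:lax} gives
$\partial_{X_t}(H(k)-z)^{-1}=[B(k),(H(k)-z)^{-1}]$. Contour integration
yields $\partial_{X_t}P_n(k)=[B(k),P_n(k)]$, and
Lemma~\ref{lem:transport} applies.
\end{proof}

\begin{lemma}
\label{lem:coercive}
Assume Hypothesis~\ref{hyp:finite}. For all $q\in\cT$ and $t\in\R^J$,
\[
\sum_{n,j\in J}M_{nj}t_nt_j\ \ge\ \frac1\pi\sum_{n\in J}t_n^2
\int_{S_n}\int_{S_{n+1}}\frac{d\lam'\,d\lam}{(\lam-\lam')^2}
\ \ge\ \frac{\abs t^2}C .
\]
\end{lemma}

\begin{proof}
Let $\chi_v$ be multiplication by the indicator function of
$(v,\infty)$, and let $\norm{\cdot}_2$ be the Hilbert--Schmidt norm. The
kernel of $[F,\chi_v]$ is $\pm f(x,y)$ if $v$ lies between $x$ and $y$,
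and zero otherwise. By periodicity,
\[
\sum_{n,j}M_{nj}t_nt_j=\pi\int_0^1\!\!\int_\R\abs{x-y}f(x,y)^2\,dy\,dx
=\pi\int_0^1\norm{[F,\chi_v]}_2^2\,dv .
\]
Let $\Pi_n$ be the spectral projection of $H$ for $S_n$. For $n\in J$ we
have $\Pi_n[F,\chi_v]\Pi_{n+1}=t_n\Pi_n\chi_v\Pi_{n+1}$. Keeping only
these blocks and the transposed ones, we get
\[
\norm{[F,\chi_v]}_2^2\ge2\sum_{n\in J}t_n^2\norm{\Pi_n\chi_v\Pi_{n+1}}_2^2 .
\]

Write $W(u_1,u_2)=(u_1u_2'-u_1'u_2)(v)$. In $L^2(\R,d\kap)$ the operator
$\Pi_n\chi_v\Pi_{n+1}$ has the kernel
\[
\frac1{2\pi}\,\frac{W(\overline{\phi_\kap},\phi_{\kap'})}{\lam(\kap')-\lam(\kap)},
\qquad (n-1)\pi<\abs\kap<n\pi<\abs{\kap'}<(n+1)\pi .
\]
To see this, apply the Lagrange identity on $(v,v+l)$, $l\in\N$, and
integrate against test functions of $\kap$ and $\kap'$. The boundary
term at $v+l$ carries the factor $\E^{\I l(\kap'-\kap)}$ and disappears
as $l\to\infty$ by the Riemann--Lebesgue lemma.

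By \eqref{eq:current} we have
$\lvert W(\overline{\phi_\kap},\phi_\kap)\rvert=\lvert\dot\lam(\kap)\rvert$.
The Pl\"ucker identity for Wronskians therefore gives
\begin{align*}
\lvert W(\overline{\phi_\kap},\phi_{\kap'})\rvert^2
+\lvert W(\phi_\kap,\phi_{\kap'})\rvert^2
&\ge\Big\lvert\,\lvert W(\overline{\phi_\kap},\phi_{\kap'})\rvert^2
-\lvert W(\phi_\kap,\phi_{\kap'})\rvert^2\Big\rvert\\
&=\lvert W(\overline{\phi_\kap},\phi_\kap)\,
W(\overline{\phi_{\kap'}},\phi_{\kap'})\rvert
=\lvert\dot\lam(\kap)\dot\lam(\kap')\rvert .
\end{align*}
Since $\phi_{-\kap}=\overline{\phi_\kap}$, summation over the four
choices of the signs of $\kap$ and $\kap'$ shows that
\[
\norm{\Pi_n\chi_v\Pi_{n+1}}_2^2\ge\frac1{2\pi^2}
\int_{S_n}\int_{S_{n+1}}\frac{d\lam'\,d\lam}{(\lam-\lam')^2}.
\]
This proves the first inequality. The double integral is at least
$\abs{S_n}\abs{S_{n+1}}/(a_{n+1}-b_{n-1})^2$, and this is at least $1/C$
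by \eqref{eq:bands} and Lemma~\ref{lem:standard}.
\end{proof}

We measure the change of the potential by means of the function
\eqref{eq:g}. Its reciprocal obeys a local conservation law, as it does
for the flows used by Killip and Vi\c{s}an \cite{kv}.

\begin{lemma}
\label{lem:speed}
Assume Hypothesis~\ref{hyp:finite}. For all $q\in\cT$, $t\in\R^J$ and
$h\in C^1(\T)$,
\[
\abs{\partial_{X_t}\int_0^1\frac{h}{g_q}\,dx}\le C\norm{h'}_\infty\abs t .
\]
\end{lemma}

\begin{proof}
Write $g=g_q$, and let $K(x,y)$ be the kernel of $(H-\zeta)^{-1}$. By
\eqref{eq:lax}, the derivative of this resolvent is
$[B,(H-\zeta)^{-1}]$. On the diagonal this reads
\[
\partial_{X_t}g(x)=\int_\R\sgn(x-y)f(x,y)K(x,y)\,dy .
\]
For $y\le x$, $K(x,y)=K(y,x)$ is a constant multiple of
$\psi_+(\zeta,x)\psi_-(\zeta,y)$. The Lagrange identity on $(-\infty,x)$
and on $(x,\infty)$ thus gives
\[
\int_\R\sgn(x-y)\overline{\phi_\kap(y)}K(x,y)\,dy
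=\frac{\overline{\phi_\kap(x)}\,g'(x)-2\overline{\phi_\kap'(x)}\,g(x)}{\lam(\kap)-\zeta}.
\]
Put
\[
g_n(x)=\frac1{2\pi}\int_{\abs\kap>n\pi}
\frac{\abs{\phi_\kap(x)}^2}{\lam(\kap)-\zeta}\,d\kap\ \ge0 .
\]
By \eqref{eq:Gspec}, $g-g_n$ is the same integral over
$\abs\kap<n\pi$; in particular, $g_n$ is smooth. Inserting \eqref{eq:pn}
and taking real parts, we find
\[
\partial_{X_t}g=\sum_{n\in J}t_n\big((g-g_n)g'-(g-g_n)'g\big),\qquad
\partial_{X_t}\frac1g=-\sum_{n\in J}t_n\Big(\frac{g_n}g\Big)' .
\]
Now $g\ge1/C$ and $\int_0^1g_n\,dx\le\sum_{i\ge n}(b_i-\zeta)^{-1}\le C/n$.
After an integration by parts, the derivative in question is bounded by
$C\norm{h'}_\infty\sum_n\abs{t_n}/n$. The Cauchy--Schwarz inequality
completes the proof.
\end{proof}

\begin{theorem}
\label{thm:finite}
Assume Hypothesis~\ref{hyp:finite}. Then
$\theta=(\theta_n)_{n\in J}$ is a diffeomorphism from $\cT$ onto
$(\R/2\pi\Z)^J$. For $q,\tilde q\in\cT$ and $h\in C^1(\T)$ one has
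\begin{equation}
\label{eq:stability}
\abs{\int_0^1h\Big(\frac1{g_q}-\frac1{g_{\tilde q}}\Big)dx}
\le C\norm{h'}_\infty
\Big(\sum_{n\in J}\abs{\theta_n(q)-\theta_n(\tilde q)}_\circ^2\Big)^{1/2},
\end{equation}
where $C$ depends only on $\Gamma$.
\end{theorem}

\begin{proof}
The matrix $M$ is invertible by Lemma~\ref{lem:coercive}. By
Lemma~\ref{lem:gram}, the vectors $X_t$ therefore fill the tangent space
of $\cT$, and $\theta$ is a local diffeomorphism. As $\cT$ is compact
and connected, $\theta$ is a covering map.

To count its sheets we show that the functions $r_n$ in \eqref{eq:r}
extend continuously to $\cT$. The band edges are constant on $\cT$. In
\eqref{eq:G} the zeros coming from closed gaps cancel, which leaves
\[
G(z,0)^2=-\frac{\prod_{j\in J}(z-\mu_j)^2}{4Q(z)},\qquad
Q(z)=(z-b_0)\prod_{j\in J}(z-a_j)(z-b_j).
\]
Thus, for $\lam$ in the spectrum and with products taken over $J$,
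\[
\rho(\lam,0)=\frac{\prod_i\abs{\lam-\mu_i}}{2\pi\sqrt{\abs{Q(\lam)}}},\qquad
\nu_j=\frac{2\sqrt{\abs{Q(\mu_j)}}}{\prod_{i\ne j}\abs{\mu_j-\mu_i}} .
\]
So $\sigma_j\nu_j$ extends continuously to $\cT$, with the value zero
when $\mu_j$ is at an end of its gap. In the terms of \eqref{eq:r} with
$j\ne n$, the domain of integration stays away from $[a_j,b_j]$, and
these terms extend continuously by dominated convergence. The term $d_n$
is continuous because $P_n(k)$ is. The remaining term
$\alpha_n-\pi\sigma_nw^+_{nn}$ is continuous as long as
$a_n<\mu_n<b_n$. If $\mu_n\to a_n$, then $\alpha_n\to0$ and
$w^+_{nn}\to0$. If $\mu_n\to b_n$, then $\alpha_n-\pi\sigma_n\to0$ and
$w^+_{nn}=1-w^-_{nn}\to1$. In both cases the term tends to zero,
uniformly in the other angles.

By Lemma~\ref{lem:formula} and density,
$\theta_n\equiv n\pi-\alpha_n+r_n$ on all of $\cT$, with continuous real
functions $r_n$. Hence $\theta$ is homotopic to the diffeomorphism
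$(n\pi-\alpha_n)_{n\in J}$. It induces an isomorphism of the fundamental
groups, so the covering has one sheet.

Now choose $e\in[-\pi,\pi]^J$ with $\theta(\tilde q)\equiv\theta(q)+e$,
and join $q$ to $\tilde q$ by the path
$\theta^{-1}(\theta(q)+\tau e)$, $0\le\tau\le1$. At each of its points
the velocity is $X_t$ with $Mt=e$. Lemma~\ref{lem:coercive} gives
$\abs t^2\le C\abs t\abs e$, that is, $\abs t\le C\abs e$. Integrating
the bound of Lemma~\ref{lem:speed} along the path, we obtain
\eqref{eq:stability}.
\end{proof}

We can now remove Hypothesis~\ref{hyp:finite}.

\begin{theorem}
\label{thm:stability}
Let $q,\tilde q\in\cK_\Gamma$ have the same gap lengths. Then
\eqref{eq:stability} holds for all $h\in C^1(\T)$, with $C$ depending
only on $\Gamma$. In particular, if $\theta_n(q)\equiv\theta_n(\tilde q)$
for all $n\in J$, then $q=\tilde q$.
\end{theorem}

\begin{proof}
Let
\[
q^N=\Phi^{-1}\big(\Phi_1(q),\dots,\Phi_N(q),0,0,\dots\big),
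\]
and define $\tilde q^N$ in the same way. By Theorem~\ref{thm:kor},
$q^N\to q$ and $\tilde q^N\to\tilde q$ in $L^2_0$. The potentials $q^N$
and $\tilde q^N$ lie on one torus satisfying
Hypothesis~\ref{hyp:finite}. So \eqref{eq:stability} holds for them,
with a constant independent of $N$.

For $n\in J$ with $n\le N$, the potentials $q^N$ and $q$ have the same
angle $\alpha_n$. Lemma~\ref{lem:asymptotics}, applied to both, gives
\[
\abs{\theta_n(q^N)-\theta_n(q)}_\circ\le C\,\frac{\log(n+1)}n .
\]
For fixed $n$ the left-hand side tends to zero as $N\to\infty$, by
Remark~\ref{rem:zak}(c). Dominated convergence yields
\[
\lim_{N\to\infty}\ \sum_{n\in J,\,n\le N}
\abs{\theta_n(q^N)-\theta_n(q)}_\circ^2=0,
\]
and the same is true for $\tilde q$. Since $g_{q^N}\to g_q$ and
$g_{\tilde q^N}\to g_{\tilde q}$ uniformly, we can let $N\to\infty$ in
\eqref{eq:stability}.

If all phases agree, then $g_q=g_{\tilde q}$ because $h$ is arbitrary,
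and \eqref{eq:qfromg} shows that $q=\tilde q$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $Z_n(q)=\gamma_n\E^{\I\theta_n}$ for $n\in J(q)$ and $Z_n(q)=0$
otherwise. Then $Z=(Z_n)$ is a homeomorphism from $L^2_0$ onto
$\ell^2(\N;\C)$.
\end{theorem}

\begin{proof}
Each $Z_n$ is continuous by Remark~\ref{rem:zak}(c), and
$\abs{Z_n}=2\abs{\Phi_n}$. So the norm of $Z$ in $\ell^2$ is continuous
as well, and hence so is $Z$. Injectivity follows from
Theorem~\ref{thm:stability}, with $\Gamma$ the common sequence of gap
lengths.

Given $\xi\in\ell^2(\N;\C)$, put $\Gamma_n=\abs{\xi_n}$. By
Theorems~\ref{thm:kor} and \ref{thm:finite}, for every $N$ there is a
$q_N\in\cK_\Gamma$ with $Z(q_N)=(\xi_1,\dots,\xi_N,0,\dots)$. Since
$\cK_\Gamma$ is compact, a subsequence converges, and its limit $q$
satisfies $Z(q)=\xi$.

Finally, suppose that $Z(q_i)\to Z(q)$. The sequences $\Phi(q_i)$ are
then bounded in $\ell^2$ and have uniformly small tails. By
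Theorem~\ref{thm:kor}, the $q_i$ form a relatively compact subset of
$L^2_0$. Every limit point has the image $Z(q)$ and so equals $q$. Thus
$Z^{-1}$ is continuous.
\end{proof}

Since isospectral potentials are those with the same mean and the same
gap lengths, this answers the two questions of the Introduction.

\begin{corollary}
\label{cor:iso}
Let $q$ be any real potential satisfying \eqref{eq:q}. The Zak phases
map the set of potentials \eqref{eq:q} with the same spectrum as $q$
homeomorphically onto $(\R/2\pi\Z)^J$, endowed with the product
topology. In other words, for every assignment of phases to the bounded
components of the spectrum there is exactly one potential with this
spectrum and these Zak phases.
\end{corollary}

In particular, none of the phases can be omitted from the data. Our last
result is the converse of the quantization rule in \cite{zak}.

\begin{corollary}
\label{cor:even}
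Let $q$ be a real potential satisfying \eqref{eq:q} and let $x_0\in\R$.
Then $q(2x_0-x)=q(x)$ almost everywhere if and only if
\[
\theta_n(q)-2\pi nx_0\in\pi\Z\qquad\text{for all }n\in J .
\]
In particular, $q$ is even if and only if all its Zak phases are $0$ or
$\pi$.
\end{corollary}

\begin{proof}
The potential $q(2x_0-\cdot)$ has the same spectrum as $q$, and by
\eqref{eq:sym} its phases are $4\pi nx_0-\theta_n(q)$. By
Corollary~\ref{cor:iso}, it equals $q$ exactly when
$2\theta_n(q)\equiv4\pi nx_0$ for all $n\in J$.
\end{proof}

\end{document}
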